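\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{formula}{Formula}[section]
\newtheorem{conj}{Conjecture}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newtheorem{exam}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\SM}{\mathbb M^{n+1}_m}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\bRic}{\overline{\mathrm{Ric}}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\m}{\mathfrak m}
\newcommand{\mb}{\mathfrak m_{_B}}
\newcommand{\mh}{\mathfrak m_{_H}}
\newcommand{\bg}{\bar g}
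\newcommand{\fg}{\breve g}
\newcommand{\bH}{\bar H}
\newcommand{\bA}{\bar A}
\newcommand{\So}{\Sigma_{_O}}
\newcommand{\Sh}{\Sigma_{_H}}
\newcommand{\E}{\mathcal E}

\begin{document}

\title{Convexity and the localized Penrose inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the localized Penrose inequality of Lu and Miao, with its rigidity statement, for every convex hypersurface of positive mean curvature enclosing the horizon of a Schwarzschild manifold. No assumption on the ambient Ricci curvature is needed, and the dimension is arbitrary. The proof applies to any asymptotically flat static vacuum reference that carries a suitable foliation. For such references it also gives the upper bound for the Bartnik mass conjectured by Lu and Miao.

We then show that a convexity assumption cannot be avoided: the inequality fails whenever an explicit tensor on the reference hypersurface has a negative eigenvalue at one point. In particular, the Shi-Tam inequality fails for some fill-in of every closed, mean convex, non-convex surface in $\R^3$.
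\end{abstract}

\maketitle

\section{Introduction}

This paper has two aims, both concerning the quantity
\be \label{eq-E}
\E = \frac{1}{n\omega_n}\int_\Sigma N(\bH - H)\, d\sigma .
\ee
Here $\Sigma$ is the outer boundary of a compact $(n+1)$-manifold, $n \ge 2$, with mean curvature $H$, and $\bH$ is the mean curvature of an isometric copy of $\Sigma$ in a static space with potential $N$. The constant $\omega_n$ is the area of the unit $n$-sphere. For $n=2$, $\E$ is the quasi-local energy of Chen-Wang-Wang-Yau \cite{CWWY}. We first show that the localized Penrose inequality for $\E$, and its rigidity, hold without the Ricci curvature assumption of \cite{LM1, LM2}. We then show that some convexity is necessary.

We call a compact, connected, orientable manifold $(\Omega^{n+1},\fg)$ of nonnegative scalar curvature a {\em body with horizon} if $\p\Omega=\So\sqcup\Sh$, where
\begin{enumerate}
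\item[(i)] the mean curvature $H$ of $\So$, taken with the outward normal, is positive;
\item[(ii)] $\Sh$ is nonempty, minimal and strictly outer minimizing in $\Omega$.
\end{enumerate}
The last condition says that every other boundary of a set of finite perimeter which encloses $\Sh$ has larger area. For $n\le 6$ it follows, by area minimization, if $\Omega$ contains no other closed minimal hypersurface. We put
$$ \mh=\frac12\left(\frac{|\Sh|}{\omega_n}\right)^{\frac{n-1}{n}} . $$
The Schwarzschild manifold of mass $m>0$ is $\SM=\{x\in\R^{n+1}: q\le 1\}$, where
\be \label{eq-Sch}
q=\frac m2|x|^{1-n},\qquad \bg=(1+q)^{\frac{4}{n-1}}g_{_E},\qquad N=\frac{1-q}{1+q} .
\ee
A closed connected hypersurface $\Sigma$ {\em encloses the horizon} if it bounds a compact domain $\Omega_m$ together with $\p\SM$. It is {\em star-shaped} if $x$ is nowhere tangent to it. We write $\gamma$, $R_\gamma$, $\Delta$ and $\bA$ for its metric, scalar curvature, Laplacian and second fundamental form, and $\sigma_2(\bA)=\frac12(\bH^2-|\bA|^2)$.

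\begin{theo} \label{thm-main}
Let $(\Omega^{n+1},\fg)$, $n\ge2$, be a body with horizon. Suppose $\So$ is isometric to a hypersurface $\Sigma\subset\SM$ which encloses the horizon, has $\bH>0$, and satisfies one of the following:
\begin{enumerate}
\item[(a)] $\Sigma$ is convex, i.e. $\bA\ge0$;
\item[(b)] $\Sigma$ is star-shaped and $\sigma_2(\bA)\ge0$;
\item[(c)] $R_\gamma>0$ and $\Delta N\le\frac12R_\gamma N$, and $\Sigma$ is star-shaped if $n\ge3$.
\end{enumerate}
Then
\be \label{ineq-main}
m+\frac{1}{n\omega_n}\int_\Sigma N(\bH-H)\,d\sigma\ \ge\ \frac12\left(\frac{|\Sh|}{\omega_n}\right)^{\frac{n-1}{n}} .
\ee
Equality holds only if $(\Omega,\fg)$ is isometric to $(\Omega_m,\bg)$, and it is attained by $(\Omega_m,\bg)$.
\end{theo}

Theorem \ref{thm-main} extends the following result of Lu and Miao. They proved the inequality in \cite{LM1}, and the rigidity in \cite{LM2} for $n=2$ and in \cite{LM3} for $n\le6$.

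\begin{theo}[\cite{LM1,LM2,LM3}] \label{thm-LM}
The conclusions of Theorem \ref{thm-main} hold if $n\le6$, $\Sh$ is the only closed minimal hypersurface in $\Omega$, and $\Sigma$ is star-shaped with $\bH>0$, $\sigma_2(\bA)>0$ and $\bRic(\nu,\nu)\le0$.
\end{theo}

The condition $\bRic(\nu,\nu)\le0$ keeps the normal $\nu$ within the angle $\arccos(1/\sqrt{n+1})$ of the radial direction. For $n=2$ it excludes, for example, every centered ellipsoid of revolution with axis ratio greater than $\sqrt2+\sqrt3$, however large.

We deduce Theorem \ref{thm-main} from a result for general references. A {\em static exterior} is a complete, one-ended manifold $(\N^{n+1},\bg)$ with compact connected boundary $\Sigma$, together with a function $N>0$, such that
\be \label{eq-static}
\bar D^2N=N\,\bRic,\qquad \bar\Delta N=0 ,
\ee
and $\bg_{ij}-\delta_{ij}$ and $N-1$ are $O_\infty(|x|^{-\tau})$ in a chart at infinity, for some $\tau>\frac{n-1}2$. The notation $O_\infty$ means that each derivative gains one order of decay. On a hypersurface in a static space we define
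\be \label{eq-ST}
S=N\sigma_2(\bA)+\bH\,\p_\nu N,\qquad T=N(\bH\gamma-\bA)+(\p_\nu N)\gamma .
\ee
A smooth foliation $\{\Sigma_t\}_{t\ge0}$ of $\N$ by closed hypersurfaces is {\em admissible} if $\Sigma_0=\Sigma$, $\Sigma_t=\{|x|=t\}$ for large $t$, $\bH>0$ for $t\ge0$, and $S>0$ for $t>0$.

\begin{theo} \label{thm-static}
Let $(\N,\bg,N)$ be a static exterior with an admissible foliation and ADM mass $\m(\bg)$. Let $(\Omega,\fg)$ be a body with horizon such that $\So$ is isometric to $\p\N$. Then
$$ \m(\bg)+\E\ge\mh . $$
Equality holds if and only if the manifold obtained by gluing $\Omega$ to $\N$ is smooth and isometric to a Schwarzschild manifold.
\end{theo}

The closest earlier statement is due to Chen \cite{Chen}, who also allows matter in the reference. In vacuum, he requires $n=2$ and a foliation by convex equidistant surfaces with $\p_\nu N>0$ and nonnegative Gauss curvature. Inequalities for data that are not time-symmetric were obtained by Alaee-Khuri-Yau \cite{AKY}.

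Our second result goes in the opposite direction.

\begin{theo} \label{thm-fail}
Let $\Sigma\subset\SM$ enclose the horizon and have $\bH>0$. Suppose $T$ has a negative eigenvalue at some point of $\Sigma$. Then $\Omega_m$ carries a scalar flat metric $\fg$ which equals $\bg$ near the horizon and induces $\gamma$ on $\Sigma$, such that $(\Omega_m,\fg)$ is a body with horizon, contains no other closed minimal hypersurface, and violates \eqref{ineq-main}.

Likewise, let $\Sigma\subset\R^{n+1}$ be a closed connected hypersurface with $\bH>0$ on which $\bH\gamma-\bA$ has a negative eigenvalue somewhere. Then the domain bounded by $\Sigma$ carries a scalar flat metric inducing $\gamma$, with $H>0$ and $\int_\Sigma H\,d\sigma>\int_\Sigma\bH\,d\sigma$.
\end{theo}

For $n=2$ the eigenvalues of $\bH\gamma-\bA$ are the principal curvatures. Thus the theorem of Shi and Tam \cite{ST} extends to no mean convex, non-convex surface in $\R^3$. Eichmair-Miao-Wang \cite{EMW} had shown that convexity can be relaxed in higher dimensions. In $\mathbb M^3_m$, positive mean and Gauss curvature do not suffice for \eqref{ineq-main}, even if $\bRic(\nu,\nu)<0$ (Example \ref{ex-K}). Our sufficient and necessary conditions do not coincide when $m>0$, and we have not closed the gap between them; see Conjecture \ref{conj}.

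The proof of the inequality follows the scheme of Shi-Tam \cite{ST} and Lu-Miao \cite{LM1}, which rests on Bartnik's quasi-spherical metrics \cite{Bartnik93}. In \cite{LM1}, the Ricci assumption makes the scalar curvature of the leaves positive, and this prevents the lapse from blowing up. Our main observation is that $S=\frac12R_\gamma N-\Delta N$. Hence the sign of $S$, which gives the monotonicity, also makes $N$ a barrier for the lapse. Positive supersolutions of $-\Delta+\frac12R_\gamma$ were used to build collars by Mantoulidis and Schoen \cite{MS}. Once no sign of $R_\gamma$ has to be preserved, dilations can replace the curvature flow in $\SM$ studied in \cite{LM1}. For $n\ge7$, Theorems \ref{thm-main} and \ref{thm-static} rely on the Riemannian Penrose inequality in the recent preprint of Bi and Zhu \cite{BZ}.

Section \ref{sec-evolution} contains the evolution formulas, and Section \ref{sec-extension} the construction of extensions and foliations. Theorems \ref{thm-main} and \ref{thm-static} are proved in Section \ref{sec-penrose}, and Theorem \ref{thm-fail} in Section \ref{sec-fail}. Section \ref{sec-bartnik} treats the conjecture of Lu and Miao on the Bartnik mass.

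\section{Evolution of the weighted total mean curvature} \label{sec-evolution}

Let $\Sigma$ be a closed $n$-manifold with a family of metrics $\gamma_t$. The symbols $\nabla$, $\Delta$, $\dv$, $\tr$ and $d\sigma$ refer to $\Sigma_t=(\Sigma,\gamma_t)$. Given a lapse $\eta>0$ and a shift $Y$ tangent to $\Sigma$, consider
\be \label{eq-metric}
g=\eta^2dt^2+(\gamma_t)_{ij}(dx^i-Y^idt)(dx^j-Y^jdt) .
\ee
The leaves have unit normal $\eta^{-1}(\p_t+Y)$ and second fundamental form $A=\eta^{-1}k$, where $k=\frac12(\p_t\gamma+L_Y\gamma)$. If $R$ is the scalar curvature of $g$, the evolution of $H$ and the Gauss equation give
\be \label{eq-H}
(\p_t+Y)H=-\Delta\eta+\frac\eta2\left(R_\gamma-R-H^2-|A|^2\right) .
\ee
When $\tr k>0$ and $R$ is prescribed, \eqref{eq-H} is a forward parabolic equation for $\eta$ \cite{Bartnik93}. By the implicit function theorem, a smooth solution on a compact interval persists under small changes of the coefficients and the initial value, and depends smoothly on them.

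\begin{formula} \label{formula-I}
For any smooth function $V$,
\be \label{eq-I}
\begin{split}
\frac{d}{dt}\int_{\Sigma_t}VH\,d\sigma
=&\int_{\Sigma_t}\eta\left[\tfrac12(R_\gamma-R)V-\Delta V\right]d\sigma\\
&+\int_{\Sigma_t}\eta^{-1}\left[V\sigma_2(k)+(\p_tV+Y(V))\tr k\right]d\sigma .
\end{split}
\ee
\end{formula}

\begin{formula} \label{formula-II}
Suppose $\bg=f^2dt^2+\gamma_t$ and $N>0$ satisfy \eqref{eq-static}. Then
\be \label{eq-identities}
S=\tfrac12R_\gamma N-\Delta N,\qquad \dv T=\bH\,dN .
\ee
If the metric \eqref{eq-metric}, with the same $\gamma_t$, is scalar flat, then
\be \label{eq-II}
\begin{split}
&\frac{d}{dt}\int_{\Sigma_t}N(H-\bH)\,d\sigma\\
&\qquad=\int_{\Sigma_t}\eta^{-1}\left[(\eta-f)^2S+(f-\eta)\dv(TY)+P(Y)\right]d\sigma ,
\end{split}
\ee
where $P(Y)=N\sigma_2(\frac12L_Y\gamma)+Y(N)\dv Y$.
\end{formula}

\begin{rem}
Equation \eqref{eq-II} is a rearrangement of \cite[Formula 2.1]{LM2}, and for $Y=0$ it is the monotonicity formula of \cite{LM1}. We include the short derivation. The case $Y=0$ gives our positive results, and a rapidly oscillating $Y$ gives the counterexamples.
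\end{rem}

\begin{proof}[Proof of Formulas \ref{formula-I} and \ref{formula-II}]
Formula \ref{formula-I} follows from \eqref{eq-H} and $(\p_t+L_Y)d\sigma=\eta H\,d\sigma$, after integrating $V\Delta\eta$ by parts.

By \eqref{eq-static}, $\bg$ is scalar flat and
$$ \Delta N+\bH\p_\nu N+N\bRic(\nu,\nu)=0,\qquad N\bRic(\nu,\cdot)=d(\p_\nu N)-\bA(\nabla N,\cdot) $$
along $\Sigma_t$. The Gauss equation $\bRic(\nu,\nu)=\sigma_2(\bA)-\frac12R_\gamma$ and the Codazzi equation $\bRic(\nu,\cdot)=\dv\bA-d\bH$ now give \eqref{eq-identities}.

Take $V=N$ in \eqref{eq-I}. We have $k=f\bA+\frac12L_Y\gamma$ and $\p_tN=f\p_\nu N$, so
\begin{align*}
N\sigma_2(k)+(\p_tN+Y(N))\tr k&=f^2S+f\left[\la T,\nabla Y\ra+\bH\,Y(N)\right]+P(Y)\\
&=f^2S+f\dv(TY)+P(Y) .
\end{align*}
Hence the derivative of $\int NH\,d\sigma$ is the integral of
$$ \eta S+\eta^{-1}[f^2S+f\dv(TY)+P(Y)] . $$
The case $\eta=f$, $Y=0$ shows that the derivative of $\int N\bH\,d\sigma$ is $\int2fS\,d\sigma$. Subtracting, and using $\int\dv(TY)\,d\sigma=0$, we obtain \eqref{eq-II}.
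\end{proof}

\section{Extensions along admissible foliations} \label{sec-extension}

Given an admissible foliation, we use its normal trajectories to write $\N=\Sigma\times[0,\infty)$ and $\bg=f^2dt^2+\gamma_t$.

\begin{prop} \label{prop-ext}
Let $(\N,\bg,N)$ be a static exterior with an admissible foliation, and let $H>0$ be a smooth function on $\Sigma$. There is a smooth function $u>0$ such that $g_u=u^2f^2dt^2+\gamma_t$ is scalar flat and asymptotically flat, and $\Sigma$ has mean curvature $H$ in $g_u$. All leaves have positive mean curvature in $g_u$, and
\be \label{eq-mass}
\m(g_u)=\m(\bg)+\E-\frac1{n\omega_n}\int_0^\infty\!\!\int_{\Sigma_t}\frac{fS(u-1)^2}{u}\,d\sigma\,dt .
\ee
\end{prop}

\begin{proof}
The leaves have mean curvature $\bH/u$ in $g_u$. Put $\mu=\frac12R_\gamma f-\Delta f$. Comparing \eqref{eq-H} for $g_u$ and for $\bg$, we see that we must solve
\be \label{eq-u}
\bH\,\p_tu=u^2\left(f\Delta u+2\la\nabla f,\nabla u\ra\right)+\mu(u-u^3),\qquad u|_{t=0}=\bH/H .
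\ee
A solution exists for a short time. The function $\mu$ may be negative, so we pass to $w=fu/N$. By \eqref{eq-identities},
$$ \tfrac12R_\gamma Nw-\Delta(Nw)=Sw-N\Delta w-2\la\nabla N,\nabla w\ra , $$
and \eqref{eq-u} becomes
\be \label{eq-w}
\p_tw=\frac{Nw^2}{f\bH}\left(N\Delta w+2\la\nabla N,\nabla w\ra-Sw\right)+\left(\frac{\mu}{\bH}-\p_t\log\frac Nf\right)w .
\ee
Fix a bounded interval of $t$. Since $S\ge0$, we have $\p_tw\le Cw$ at a spatial maximum of $w$. At a spatial minimum, $\p_tw\ge-C(w+w^3)$. Thus $w$ stays between two positive constants, and \eqref{eq-u} is uniformly parabolic. The Krylov-Safonov and Schauder estimates \cite{Lieberman} then bound all derivatives, so $u$ exists for all $t\ge0$.

For large $t$ the leaves are coordinate spheres, and
$$ f=1+O_\infty(t^{-\tau}),\qquad \bH=\frac nt+O_\infty(t^{-1-\tau}),\qquad \mu=\frac{n(n-1)}{2t^2}+O_\infty(t^{-2-\tau}) . $$
Hence $\beta(t)=\min_{\Sigma_t}\mu/\bH=\frac{n-1}{2t}+O(t^{-1-\tau})$ is positive for large $t$. If $y(t)$ solves $y'=-2\beta y$, then $(1+y)^{-1/2}$ is a supersolution of \eqref{eq-u} when $-1<y<0$ and a subsolution when $y>0$. Therefore $u-1=O(t^{1-n})$. Now regard \eqref{eq-u} as a linear homogeneous equation for $u-1$ on the unit sphere, with time variable $\log t$. It is uniformly parabolic with bounded coefficients, and the same interior estimates give $u-1=O_\infty(t^{1-n})$. In particular $g_u$ is asymptotically flat.

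Near infinity $g_u-\bg=\rho\,d|x|^2$, where $\rho=(u^2-1)f^2$. For this tensor $h$ one has $(\p_jh_{ij}-\p_ih_{jj})x^i/|x|=n\rho/|x|$. Thus
\begin{align*}
\m(g_u)-\m(\bg)&=\lim_{t\to\infty}\frac1{2n\omega_n}\int_{\Sigma_t}\frac{n\rho}{t}\,d\sigma\\
&=\lim_{t\to\infty}\frac1{n\omega_n}\int_{\Sigma_t}N\left(\bH-\frac{\bH}u\right)d\sigma .
\end{align*}
Integrating \eqref{eq-II} with $Y=0$ and $\eta=fu$ gives \eqref{eq-mass}.
\end{proof}

We turn to the existence of admissible foliations. A superscript $0$ will mark quantities computed in the Euclidean metric. The next lemma uses the following theorem of Gerhardt \cite{Gerhardt} and Urbas \cite{Urbas}. Starting from a closed star-shaped hypersurface in $\R^{n+1}$ with $H^0>0$ and $\sigma_2^0>0$, the flow with normal speed $(\sigma_2^0)^{-1/2}$ exists for all time, preserves these properties, and after rescaling converges smoothly to a sphere centered at the origin. This flow was used for a similar purpose in \cite{EMW}.

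\begin{lemm} \label{lem-far}
Let $\Sigma_*\subset\R^{n+1}$ be a closed star-shaped hypersurface with $\sigma_2^0>0$. In any static exterior, the region outside $t_0\Sigma_*$ has an admissible foliation if $t_0$ is large. The leaves near $t_0\Sigma_*$ may be taken to be dilates of $\Sigma_*$.
\end{lemm}

\begin{proof}
Since $\sigma_2^0>0$, the function $H^0$ never vanishes, and so $H^0>0$. Follow the above flow until it is close to a sphere, and then interpolate linearly. This gives a smooth family of positive functions $\rho_s$ on $\mathbb S^n$, $s\in\R$, whose radial graphs have $H^0>0$ and $\sigma^0_2>0$. We arrange that the graph of $\rho_s$ is $\Sigma_*$ for $s\le1$, and that $\rho_s=1$ for $s\ge2$.

For $t\ge t_0$, let $\Sigma_t$ be the radial graph of $t\rho_{s(t)}$, where $s(t)=\epsilon\log(t/t_0)$. We have $\p_t(t\rho_{s(t)})=\rho_s+\epsilon\p_s\rho_s>0$ for small $\epsilon$, so the $\Sigma_t$ form a foliation. The rescaled leaves $t^{-1}\Sigma_t$ lie in a fixed compact family. By asymptotic flatness, $t\bH$ and $t^2S$ differ by $O(t^{-\tau})$ from the values of $H^0$ and $\sigma_2^0$ on $t^{-1}\Sigma_t$. Both are therefore positive if $t_0$ is large. It remains only to reparametrize $t$.
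\end{proof}

\begin{prop} \label{prop-fol}
Let $\Sigma\subset\SM$ enclose the horizon and have $\bH>0$. Suppose that
\be \label{eq-general}
\Sigma\ \text{is star-shaped},\qquad \sigma_2^0>0,\qquad S\ge0 .
\ee
Then the exterior of $\Sigma$ has an admissible foliation. Each of the conditions {\rm(a), (b), (c)} in Theorem \ref{thm-main} implies \eqref{eq-general}.
\end{prop}

\begin{proof}
Put $\phi=(1+q)^{\frac2{n-1}}$ and $c=\la x,\nu^0\ra/|x|^2$. From \eqref{eq-Sch}, the principal curvatures and the potential satisfy
\be \label{eq-kappa}
\phi\,\bar\kappa_i=\kappa_i^0-\frac{2q}{1+q}\,c,\qquad \phi\,\p_\nu\log N=\frac{2(n-1)q}{1-q^2}\,c .
\ee
With $D=2(n-1)c(H^0-nc)$, it follows that
\be \label{eq-S}
\phi\bH=H^0-\frac{2nq}{1+q}\,c,\qquad \frac{\phi^2S}{N}=\sigma_2^0+\frac{q^2}{1-q^2}\,D .
\ee
Assume \eqref{eq-general}, so that $c>0$, and consider $\lambda\Sigma$ for $\lambda>1$. At corresponding points $\lambda\kappa^0_i$ and $\lambda c$ do not depend on $\lambda$, while $q$ strictly decreases. Hence $\bH$ remains positive. Moreover, $\lambda^2\phi^2S/N$ is a fixed affine function of $z=q^2/(1-q^2)$. This function is positive at $z=0$ and nonnegative at the initial value of $z$. So $S>0$ on $\lambda\Sigma$. We foliate by these dilates up to a large $\lambda=t_0$, and continue by Lemma \ref{lem-far}.

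Under (b), we have $c>0$, and \eqref{eq-kappa} gives $\p_\nu N>0$, hence $S>0$. The $\kappa_i^0$ are obtained by adding the same positive number to each $\phi\bar\kappa_i$, so $\sigma_2^0>0$.

Under (c), $S\ge0$ by \eqref{eq-identities}. The Ricci curvature of $\SM$ is given by
$$ \phi^2\,\bRic(\nu,\nu)=\frac{2(n-1)q}{(1+q)^2}\left(|x|^{-2}-(n+1)c^2\right) . $$
Since $c^2\le|x|^{-2}$, the Gauss equation and \eqref{eq-kappa} give $\frac12\phi^2R_\gamma\le\sigma_2^0-\frac q{1+q}D$. Eliminating $D$ with \eqref{eq-S}, we find
$$ \sigma_2^0\ \ge\ \phi^2\left[(1-q)\frac SN+\frac q2R_\gamma\right]>0 . $$
If $n=2$, then $\Sigma$ bounds a Euclidean convex body with the origin in its interior, and so is star-shaped.

Finally, we show that (a) implies (b). Only star-shapedness needs proof. Let $B\subset\R^{n+1}$ be the bounded open set with boundary $\Sigma$. We claim that if $x\in\Sigma$ and the segment $[0,x]$ lies in $\bar B$, then the segment is transversal to $\Sigma$ at $x$. Suppose not. Parametrize the radial $\bg$-geodesic from $x$ towards the horizon by arclength, and let $d\ge0$ be its distance to $\Sigma$. Then $d(0)=d'(0)=0$. Since $\bA\ge0$, we have $d''\le Cd$ while $d$ is small. Gronwall's inequality gives $d\equiv0$, so $\Sigma$ reaches the horizon. This contradiction proves the claim.

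The set of $y\in B$ with $[0,y]\subset B$ is nonempty and open. By the claim it is also closed in $B$, so it equals $B$. Thus $[0,x]\subset\bar B$ for all $x\in\Sigma$, and the claim shows that $\Sigma$ is star-shaped.
\end{proof}

\section{The localized Penrose inequality and its equality case} \label{sec-penrose}

We use the Riemannian Penrose inequality only for smooth metrics. It is due to Huisken-Ilmanen \cite{HI} (connected boundary) and Bray \cite{Bray} for $n=2$, and to Bray-Lee \cite{BL} for $n\le6$; see \cite[Section 1]{LM1} for the equality case in that range. For general $n$ it is contained in \cite[Theorem 1.1]{BZ}.

\begin{theo}[\cite{HI,Bray,BL,BZ}] \label{thm-RPI}
Let $(M^{n+1},g)$, $n\ge2$, be smooth, complete and asymptotically flat with one end, and have nonnegative scalar curvature. Suppose $\p M$ is compact, nonempty, minimal and strictly outer minimizing. Then $\m(g)\ge\frac12(|\p M|/\omega_n)^{\frac{n-1}n}$, with equality only for a Schwarzschild manifold.
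\end{theo}

For $n\le6$, the version with corners and its rigidity are known \cite{MM,LM3}. We give arguments that work in all dimensions. They change the metric only near $\So$, where the next lemma protects the horizon.

\begin{lemm} \label{lem-cal}
Let $\Omega$ be a body with horizon. Let $(M,g)$ be obtained from $\Omega$ by replacing a collar of $\So$ with a compact or asymptotically flat region $W$. Suppose $W$ is foliated by closed hypersurfaces of positive mean curvature, starting from its inner boundary. The metric may have a corner along a leaf. Then $\Sh$ is strictly outer minimizing in $(M,g)$. The same is true for every metric $g'$ that is sufficiently $C^0$-close to $g$ and equals $g$ outside a given compact subset $K$ of the interior of $W$.
\end{lemm}

\begin{proof}
The unit normal $\nu$ of the leaves has $\dv_g\nu>0$. Choose a nonincreasing function $\psi$ of the leaf parameter that equals $1$ on the first leaf and is a constant less than $1$ from some leaf before $K$ onwards. If $\psi$ is $C^1$-close to $1$, then $Z=\psi\nu$ has positive divergence. If $g'$ is close to $g$, the flux of $Z$ through any piece of hypersurface is at most its $g'$-area.

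For a bounded region $U$, let $\mathcal A(U)$ be the area of the corresponding hypersurface enclosing $\Sh$, so that $\mathcal A(\emptyset)=|\Sh|$. The divergence theorem on $U\cap W$ gives
$$ \mathcal A_{g'}(U)\ \ge\ \mathcal A_{\fg}(U\setminus W)+\int_{U\cap W}\dv_gZ\,dv_g . $$
The right side exceeds $|\Sh|$ unless $U$ has measure zero.
\end{proof}

\begin{prop} \label{prop-corner}
Let $\Omega$ be a body with horizon. Let $(M_+,g_+)$ be asymptotically flat with nonnegative scalar curvature, and foliated by closed hypersurfaces of positive mean curvature starting from $\p M_+$. If $\p M_+$ is isometric to $\So$ and has mean curvature $H_+<H$, then $\m(g_+)\ge\mh$.
\end{prop}

\begin{proof}
Glue $\Omega$ to $M_+$, and write the metric near $\So$ as $g=dt^2+\gamma_t$, with $t$ the signed distance. Let $\beta=\exp(-1/(\delta-|t|))$ for $|t|<\delta$, and $\beta=0$ elsewhere. For small $\delta$, we have $\Delta_g\beta>0$ on both $\{-\delta<t\le0\}$ and $\{0\le t<\delta\}$. For small $\epsilon>0$, the metric $(1-\epsilon\beta)^{\frac4{n-1}}g$ thus has positive scalar curvature on these two sets, and still satisfies $H>H_+$. After reparametrizing $t$, it again has the form $dt^2+\gamma_t$.

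We now mollify $\gamma_t$ in $t$, as in \cite{Miao02}. Let $\rho$ be an even mollifier supported in $[-1,1]$ and nonincreasing on $[0,1]$, and let $\ell$ be the width of the mollification. Recall that
$$ R=R_\gamma-\tr\p_t^2\gamma+\tfrac34|\p_t\gamma|^2-\tfrac14(\tr\p_t\gamma)^2 . $$
Let $R_\pm>0$ be the one-sided scalar curvatures at $t=0$, and put $\theta=\int_{-1}^{t/\ell}\rho$. For $|t|\le\ell$, the mollified metric has scalar curvature
$$ \ell^{-1}\rho(t/\ell)\left[2(H-H_+)+O(\ell)\right]+(1-\theta)R_-+\theta R_++O(\theta(1-\theta))+O(\ell) . $$
Since $\theta(1-\theta)\le\rho(t/\ell)$, this is positive for small $\ell$. For $|t|\ge\ell$, mollification changes the metric by $O(\ell)$ in $C^2$. We can therefore cut it off at a fixed distance from $\So$, within the region where $R>0$.

The resulting metric is smooth, has nonnegative scalar curvature, and has mass $\m(g_+)$. It equals $g$ outside $\{|t|\le\delta\}$ and is as $C^0$-close to $g$ as we wish. The claim follows from Lemma \ref{lem-cal} and Theorem \ref{thm-RPI}.
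\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-static}]
Apply Proposition \ref{prop-ext} to the function $(1-\epsilon)H$, and Proposition \ref{prop-corner} to the resulting extension. In \eqref{eq-mass} discard the integral over $t\ge1$, and let $\epsilon\to0$. This gives
$$ \mh\le\m(\bg)+\E-\frac1{n\omega_n}\int_0^1\!\int_{\Sigma_t}\frac{fS(u-1)^2}u\,d\sigma\,dt , $$
where $u$ solves \eqref{eq-u}. The inequality follows. If the glued manifold is Schwarzschild, then $\E=0$ and $\m(\bg)=\mh$.

Suppose now that equality holds. Then $u=1$ for $0<t\le1$, so
$$ H=\bH,\qquad \m(\bg)=\mh . $$
We will show that the glued metric is smooth. As in \cite{Corvino,SWY}, we obtain the static equations from a variational argument.

On $\Sigma\times[-\delta,\delta]$ write the glued metric as $g=\eta^2dt^2+\gamma_t$. For $t\le0$ we use the distance to $\So$ in $\Omega$, so $\eta=1$. For $t\ge0$ we use the admissible foliation, so $\eta=f$. The mean curvature of the leaves is continuous across $t=0$, and it is positive if $\delta$ is small. Let $R\ge0$ be the scalar curvature on each side.

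Let $h$ be a smooth family of symmetric $2$-tensors on $\Sigma$ with compact support in $|t|<\delta$. Let $\chi$ be a smooth function with compact support in $-\delta<t<0$. For small $|s|$, solve \eqref{eq-H} so that
$$ g_s=\eta_s^2dt^2+\gamma_t+sh $$
has scalar curvature $(1+s\chi)R\ge0$. We start from $\eta_s=1$ at $t=-\delta$, and restart at $t=0$ with the value that makes the mean curvature $H_s$ of the leaves continuous. Put
$$ \Phi(s)=\int_{\Sigma_\delta}NH_s\,d\sigma . $$

We claim $\Phi(s)\le\Phi(0)$. By uniqueness $g_s=g$ near $t=-\delta$, so $(\Omega,g_s)$ is a body with horizon by Lemma \ref{lem-cal}. Restart the equation at $t=0$ with mean curvature $(1-\epsilon)H_s$ instead. Continue the solution beyond $t=\delta$ by Proposition \ref{prop-ext}, applied to the exterior of $\Sigma_\delta$. Proposition \ref{prop-corner} and \eqref{eq-mass} give, as $\epsilon\to0$,
$$ \mh\le\m(\bg)+\frac{\Phi(0)-\Phi(s)}{n\omega_n} . $$
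This proves the claim, and so $\Phi'(0)=0$.

To compute $\Phi'(0)$, let $V$ be the continuous solution of
\be \label{eq-V}
\tfrac12(R_\gamma-R)V-\Delta V=V\sigma_2(A)+H\p_\nu V
\ee
with $V=N$ for $t\ge0$. For $t\ge0$, equation \eqref{eq-V} holds by \eqref{eq-identities}. For $t\le0$, it is a linear parabolic equation in the direction of decreasing $t$, and $V>0$ by the maximum principle. Let $\mathcal L(\eta,\gamma,R)$ be the integral over $[-\delta,\delta]$ of the right side of \eqref{eq-I}, with this $V$ and $Y=0$, where $R$ is treated as an independent variable. Formula \ref{formula-I} gives
$$ \Phi(s)=\mathrm{const}+\mathcal L(\eta_s,\gamma+sh,(1+s\chi)R) . $$
Equation \eqref{eq-V} says exactly that the derivative of $\mathcal L$ with respect to $\eta$ vanishes at $s=0$. Taking $h=0$, we get $\int\chi RV\,dv_g=0$ for all $\chi$. So $R=0$ on the collar, and
\be \label{eq-critical}
\frac d{ds}\Big|_{s=0}\mathcal L(\eta,\gamma+sh,0)=0\quad\text{for all }h .
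\ee

Suppose first that $h$ vanishes near $t=0$. By Formula \ref{formula-I} again, $\mathcal L(\eta,\gamma+sh,0)$ differs by a constant from $\frac12\int VR(g+sh)\,dv_{g+sh}$. Hence \eqref{eq-critical} says that the part of
$$ D^2V-(\Delta_gV)g-V\Ric $$
tangent to the leaves vanishes. Its $(\nu,\nu)$ component vanishes by \eqref{eq-V}. Taking the trace, we find on both sides of $\Sigma$ that
\be \label{eq-tangential}
\Delta_gV=0,\qquad (D^2V-V\Ric)|_{T\Sigma_t}=0 .
\ee

For general $h$, the terms of \eqref{eq-critical} containing $\p_th$ are
$$ \frac12\iint\la V(H\gamma-A)+(\p_\nu V)\gamma,\ \p_th\ra\,d\sigma\,dt . $$
Integrate by parts on each side of $t=0$. The interior terms vanish by the previous step, so $V(H\gamma-A)+(\p_\nu V)\gamma$ has no jump at $t=0$. Since $V$ and $H$ have no jump, its trace shows that $\p_\nu V$ has none. Hence $A$ has none either.

Now use the signed distance to $\Sigma$ as the coordinate $t$ on both sides. On the outer side \eqref{eq-tangential} still holds, by \eqref{eq-static}. With $A=\frac12\p_t\gamma$, it reads
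\begin{align*}
\p_t^2V&=-H\p_tV-\Delta V,\\
\tfrac12\p_t^2\gamma&=\Ric_\gamma+2A^2-HA-V^{-1}\left(\nabla^2V+(\p_tV)A\right) .
\end{align*}
The values of $\gamma$, $V$, $\p_t\gamma$ and $\p_tV$ at $t=0$ agree from the two sides. By induction, so do all higher $t$-derivatives. Thus the glued metric is smooth. Its boundary is strictly outer minimizing by Lemma \ref{lem-cal}, and its mass is $\mh$. By Theorem \ref{thm-RPI} it is a Schwarzschild manifold.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
By Proposition \ref{prop-fol}, Theorem \ref{thm-static} applies to the exterior $\N$ of $\Sigma$ in $\SM$. This gives \eqref{ineq-main}, which is an equality for $\Omega_m$. If equality holds for $\Omega$, there is an isometry $F:\Omega\cup\N\to\SM$. It preserves $|\Ric|$, and hence preserves $|x|$ on $\N$. So it agrees with an orthogonal map outside a large sphere, and then on all of the connected set $\N$. Therefore $F(\Omega)$ is congruent to $\Omega_m$.
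\end{proof}

\begin{rem}
The proof shows that (a), (b), (c) can be replaced by the weaker condition \eqref{eq-general}. If $\Sh$ is empty, the same argument with the positive mass theorem gives \eqref{ineq-main} with right side zero.
\end{rem}

\section{Failure of the inequality without convexity} \label{sec-fail}

The obstruction in Theorem \ref{thm-fail} is confined to a thin collar of $\Sigma$, and it is present in every static vacuum space.

\begin{prop} \label{prop-fail}
Let $\Sigma$ be a closed hypersurface with $\bH>0$, near which $\bg$ and $N>0$ satisfy \eqref{eq-static}. Suppose $T$ has a negative eigenvalue at some point of $\Sigma$. Then there are an inner collar $\Sigma\times[-\delta,0]$, as thin as we wish, and a smooth family of scalar flat metrics $g_s$ on it with $g_0=\bg$, such that $g_s=\bg$ near $t=-\delta$, $g_s$ induces $\gamma$ on $\Sigma$, and
$$ \int_\Sigma N(H_s-\bH)\,d\sigma=Qs^2+O(s^3)\quad\text{with}\quad Q>0 . $$
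\end{prop}

\begin{proof}
Write $\bg=dt^2+\gamma_t$ near $\Sigma$. Choose a local coordinate function $\theta$ on $\Sigma$ and a cutoff function $\chi\not\equiv0$ such that $T(\nabla\theta,\nabla\theta)<0$ on the support of $\chi$. Let $a$ be a smooth function on $[-1,0]$ that vanishes near $-1$ and has $a(0)=1$. For large $\lambda$, put
$$ \delta=\lambda^{-1},\qquad \zeta=\lambda^{-1}\chi\cos(\lambda\theta),\qquad \psi=a(\lambda t)\,\zeta . $$
Let $g_s$ be the metric \eqref{eq-metric} with $Y=s\nabla\psi$, where $\eta$ solves \eqref{eq-H} with $R=0$ and $\eta=1$ at $t=-\delta$. For fixed $\lambda$ and small $|s|$ the solution exists on $[-\delta,0]$, equals $1$ near $t=-\delta$, and has an expansion $\eta=1+sv+O(s^2)$. Formula \ref{formula-II} with $f=1$ gives the stated expansion, with
$$ Q=\int_{-\delta}^0\!\int_{\Sigma_t}\left[Sv^2+T(\nabla v,\nabla\psi)+P(\nabla\psi)\right]d\sigma\,dt . $$
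We estimate $Q$ as $\lambda\to\infty$. All constants below are independent of $\lambda$.

The Bochner identity gives
$$ 2\sigma_2(\nabla^2\psi)=\dv\left(\Delta\psi\,\nabla\psi-\nabla_{\nabla\psi}\nabla\psi\right)+\Ric_\gamma(\nabla\psi,\nabla\psi) . $$
Integrating by parts twice, we obtain
$$ \int_{\Sigma_t}P(\nabla\psi)\,d\sigma=\frac12\int_{\Sigma_t}(N\Ric_\gamma-\nabla^2N)(\nabla\psi,\nabla\psi)\,d\sigma . $$
Since $|\nabla\psi|\le C$, this term contributes $O(\lambda^{-1})$ to $Q$.

Next, $H_s=(\bH+s\Delta\psi)/\eta$ on each leaf. Differentiating \eqref{eq-H} at $s=0$ gives
$$ \bH\,\p_tv-\Delta v+bv=\Delta\p_t\psi+\mathcal D\psi . $$
Here the function $b$ and the second order tangential operator $\mathcal D$ depend only on $\bg$. Hence $w=v+\p_t\psi$ vanishes at $t=-\delta$ and satisfies
\be \label{eq-error}
\bH\,\p_tw-\Delta w+bw=\bH\,\p_t^2\psi+b\,\p_t\psi+\mathcal D\psi .
\ee
The right side is bounded by $C\lambda$ and the interval has length $\lambda^{-1}$. So $|w|\le C$ by the maximum principle. As $|\p_t\psi|\le C$, also $|v|\le C$, and $Sv^2$ contributes $O(\lambda^{-1})$ to $Q$. Multiplying \eqref{eq-error} by $w$ and integrating gives $\iint|\nabla w|^2\le C$. Since $\iint|\nabla\psi|^2\le C\lambda^{-1}$, it follows that
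$$ \iint T(\nabla w,\nabla\psi)\,d\sigma\,dt=O(\lambda^{-1/2}) . $$
Therefore
\begin{align*}
Q&=-\int_{-\delta}^0\lambda(aa')(\lambda t)\int_{\Sigma_t}T(\nabla\zeta,\nabla\zeta)\,d\sigma\,dt+O(\lambda^{-1/2})\\
&=-\frac12\int_\Sigma T(\nabla\zeta,\nabla\zeta)\,d\sigma+O(\lambda^{-1/2}) .
\end{align*}
As $\lambda\to\infty$, this tends to $-\frac14\int_\Sigma\chi^2\,T(\nabla\theta,\nabla\theta)\,d\sigma>0$. We fix $\lambda$ so large that $Q>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-fail}]
Let $\fg=g_s$ on the collar and $\fg=\bg$ on the rest of $\Omega_m$, with $s\ne0$ small. Then $H>0$, $\mh=m$ and $\E<0$, so \eqref{ineq-main} fails.

For small $s$, the level sets of $|x|$ in $\Omega_m$, other than the horizon, still have positive mean curvature. The divergence theorem, applied to their unit normal, shows that the horizon is strictly outer minimizing. A closed minimal hypersurface cannot touch $\Sigma$. The maximum principle at a point where $|x|$ is largest then shows that it is the horizon.

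The Euclidean statement is Proposition \ref{prop-fail} with $N=1$.
\end{proof}

\begin{exam} \label{ex-K}
Let $n=2$, and take a centered sphere of area $4\pi r^2$ with $r>3m$. Its principal curvatures equal $\kappa=N/r$. We have $\ell:=\p_\nu\log N=m/(r^2N)<\kappa$ and $\bRic(\nu,\nu)=-2\ell\kappa$. Fix $a$ with $\ell<a<\min\{2\ell,\kappa\}$. In normal coordinates $y$ at a point of the sphere, consider the normal graph of
$$ \varphi=\tfrac12(a+\kappa)\,y_1^2\,\chi_\epsilon,\qquad \chi_\epsilon=\chi\left(\frac{\log|y|}{\log\epsilon}\right) . $$
Here $0\le\chi\le1$, $\chi=0$ on $(-\infty,1]$, and $\chi=1$ on $[2,\infty)$. As $\epsilon\to0$, we have $\varphi\to0$ in $C^1$ and $\nabla^2\varphi=(a+\kappa)\chi_\epsilon\,dy_1^2+o(1)$ uniformly. So the graph has principal curvatures $\kappa-(a+\kappa)\chi_\epsilon+o(1)$ and $\kappa+o(1)$.

For small $\epsilon$ the graph is star-shaped and has $\bRic(\nu,\nu)<0$. Its mean curvature is at least $\kappa-a+o(1)>0$, and its Gauss curvature is at least $(2\ell-a)\kappa+o(1)>0$. But at $y=0$, the tensor $T$ has the eigenvalue $N(\ell-a)<0$. Thus convexity cannot be replaced by positive Gauss curvature in Theorem \ref{thm-LM}, and the assumption on $\Delta N$ cannot be removed from Theorem \ref{thm-main}(c).
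\end{exam}

\section{Bartnik mass and the quasi-local energy} \label{sec-bartnik}

In this section $n=2$. The Bartnik mass \cite{Bartnik89} of data $(\Sigma,\gamma,H)$, written $\mb$, is the infimum of the masses of asymptotically flat manifolds of nonnegative scalar curvature whose boundary has metric $\gamma$ and mean curvature $H$. We require the boundary to be outer minimizing.

Lu and Miao \cite[Conjecture 4.1]{LM2}, following \cite{Miao07}, conjectured that $\mb\le\m(\bg)+\E$ for a general static reference, under conditions on the surfaces that they left unspecified. They also predicted the case of equality. Proposition \ref{prop-ext} provides such conditions.

\begin{theo} \label{thm-bartnik}
Let $(\N,\bg,N)$ be a static exterior with an admissible foliation, with boundary $(\Sigma,\gamma)$. For every smooth function $H>0$ on $\Sigma$,
\be \label{eq-bartnik}
\mb(\Sigma,\gamma,H)\le\m(\bg)+\frac1{8\pi}\int_\Sigma N(\bH-H)\,d\sigma .
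\ee
Equality holds exactly when $H=\bH$ and $\mb=\m(\bg)$.
\end{theo}

\begin{proof}
The extension $g_u$ of Proposition \ref{prop-ext} is foliated by surfaces of positive mean curvature. Hence its boundary is outer minimizing, and $\mb\le\m(g_u)$. Now \eqref{eq-bartnik} follows from \eqref{eq-mass}. Equality forces $u\equiv1$, so $H=\bH$ and $\mb=\m(\bg)$. The converse is immediate.
\end{proof}

The extension $g_u$ contains no closed minimal surface, so the theorem also holds if that non-degeneracy condition is used to define $\mb$. By Proposition \ref{prop-fol}, the theorem applies to the surfaces of Theorem \ref{thm-main}. By Lemma \ref{lem-far}, it applies in any static exterior to all large dilates of a strictly convex surface around the origin.

Positivity of $H$ and $\bH$ alone does not imply \eqref{eq-bartnik}. Take the boundary data of the body in Theorem \ref{thm-fail}, and glue any competing extension to that body. The Penrose inequality with corners \cite[Proposition 3.1]{MM} gives $\mb\ge m$, whereas $m+\E<m$.

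We end with what remains open. For $n=2$, the eigenvalues of $T$ are $N\bar\kappa_i+\p_\nu N$. So $T\ge0$ means that $\Sigma$ is convex in the conformal metric $N^2\bg$, and
$$ \det T=NS+(\p_\nu N)^2 . $$
Theorem \ref{thm-fail} shows that \eqref{ineq-main} requires $\det T\ge0$. We have proved \eqref{ineq-main} when $\det T\ge(\p_\nu N)^2$ and $\Sigma$ is strictly convex in the coordinates \eqref{eq-Sch}. For a fixed surface in these coordinates, the two conditions on $\det T$ differ by a term of order $m^2$, and at $m=0$ both reduce to convexity. We expect the necessary condition to be the right one.

\begin{conj} \label{conj}
Let $\Sigma\subset\mathbb M^3_m$ enclose the horizon and have $\bH>0$. If $\Sigma$ is convex with respect to $N^2\bg$, then \eqref{ineq-main} holds for every body with horizon whose outer boundary is isometric to $\Sigma$.
\end{conj}

A proof would need a new idea, since \eqref{eq-II} with $Y=0$ has no sign where $S<0$.

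\end{document}
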